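# A sharp boundary of van der Waals universality at negative background scattering length

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far van der Waals universality of the Efimov spectrum extends toward narrow Feshbach resonances. The analysis covers two-channel models with a general short-range background interaction that binds no dimer, including three-body forces. If the background nearly binds a trimer, the scattering length $a_-$ at which the first trimer appears stays pinned to its broad-resonance value down to a critical resonance strength. This strength is linear in the distance of the background from its own three-body threshold. There $a_-$ jumps to the narrow-resonance value within a window of vanishing relative width. We derive the position of the jump, an inverse-square law for the approach to it, and a parameter-free description of all thresholds inside the window. Efimov scaling fails on the pinned side: the ratio of the first two thresholds diverges, and $\kappa_*|a_-|$ has a minimum that vanishes with exponent $3/4$. For all noncritical backgrounds in this class we prove the narrow-resonance law, with an error bound uniform in the level index.

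## I. Introduction

Three bosons with resonant interactions form an infinite series of bound states [1,2]. The series is located by the scattering length $a_-<0$ at which its first member leaves the three-atom continuum, or by the binding wave number $\kappa_*$ of this state at resonance. For broad Feshbach resonances, $a_-$ is close to $-9$ van der Waals lengths [3–5]. For narrow ones it is set by the intrinsic length $r^\star$ of the resonance [6,7], with $a_-\simeq-10.9\,r^\star$ [2,8]. The two limits are distinguished by the resonance strength $s_{\rm res}=\bar a/r^\star$, where $\bar a$ is the mean scattering length.

Langmack, Schmidt and Zwerger [9] computed the crossover numerically for a separable model with a background scattering length $a_{\rm bg}$. They found that the broad-resonance value $a_c=-8.644\,\bar a$ survives to very small $s_{\rm res}$ as $a_{\rm bg}$ approaches $a_c$. They also found pronounced minima of $\kappa_*|a_-|$. Their explanation, based on the effective range, is qualitative.

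In related work, Pricoupenko [10] studied the crossover at infinite scattering length in a zero-range model. Multichannel calculations [11,12] and a model of overlapping resonances [13] have since refined the description at intermediate strength, where deviations from universality have been measured [14]. Secker *et al.* [11] argued from the two-body T matrix that the narrow limit is independent of the interaction, while Wang, D'Incao and Esry [15] found that short-range three-body physics can remain relevant. To our knowledge, none of these works determines where or how the extended universal regime ends.

In the present work we answer this question analytically for a class of interactions that contains the model of Ref. [9]. As $a_{\rm bg}\to a_c$, the crossover becomes a sharp transition at a critical length $r^\star=r_c\propto1/(a_{\rm bg}-a_c)$. The main results are Eqs. (16), (27), (28) and (33)–(36).

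## II. Microscopic Model

We set $\hbar=m=1$ and measure lengths in units of $\bar a$ in all estimates. When atom $i$ is the spectator, $\mathbf k_i$ is the relative momentum of the pair and $\mathbf q_i$ is the spectator momentum. With $\kappa=\sqrt3q/2$, the kinetic energy is $T=k^2+\kappa^2$. We write $\int_q=\int d^3q/(2\pi)^3$ and $O[\phi]=\langle\phi|O|\phi\rangle$. Constants $K$ do not depend on the Feshbach coupling, the detuning, or the distance from threshold.

A state consists of a symmetric three-atom amplitude $\psi$ and an atom-molecule amplitude $\phi(\mathbf q)$. The Hamiltonian is

$$
\mathcal H=\begin{pmatrix}H&gX\\ gX^\dagger&\kappa^2+\tilde\nu\end{pmatrix},\qquad H=T+\sum_iV_i+W,\qquad X\phi=\frac1{\sqrt3}\sum_i\chi(k_i)\phi(\mathbf q_i).\tag{1}
$$

The ingredients are as follows.

1. The transfer function $\chi(r)$ is real, radial and square integrable, and $(1+r^2)\chi$ is integrable.
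2. The background interaction $V$ is either a central potential with $|V(r)|\le K(1+r)^{-6}$ or the separable attraction $-v|\chi\rangle\langle\chi|$.
3. The three-body potential $W$ is bounded, invariant under rotations and permutations, and zero beyond some hyperradius.

The background has neither a dimer nor a two-body resonance:

$$
k^2+V\ge c\,k^2\quad\text{for some }0<c\le1.\tag{2}
$$

For $a_{\rm bg}<0$, the model of Ref. [9] is the separable case with $\chi(k)=1/(1+k^2\bar a^2)$ and $W=0$.

Both types of interaction can be written as $V=A^\dagger JA$ with $\|J\|\le1$ and $A\psi=\int_k\alpha(\mathbf k)\psi(\mathbf k)$. For a local potential, $\alpha=|V|^{1/2}e^{i\mathbf k\cdot\mathbf r}$ is a vector in $L^2(d^3r)$ and $J=\operatorname{sgn}V$. In the separable case, $\alpha=\sqrt v\,\chi(k)$ and $J=-1$. In both cases $\alpha$ is bounded and Lipschitz continuous in norm, and $Ak^{-1}$ is compact.

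## III. Two-body scattering

The molecular self-energy $\sigma$ and the dressed vertex $\xi$ are defined by

$$
u_\kappa=(k^2+V+\kappa^2)^{-1}\chi,\qquad\sigma(\kappa)=\langle\chi|u_\kappa\rangle,\qquad\xi(k,\kappa)=(k^2+\kappa^2)u_\kappa(k).\tag{3}
$$

We assume $\gamma=\xi(0,0)\ne0$, since otherwise there is no Feshbach resonance. The two-potential formula gives

$$
a=a_{\rm bg}-\frac1{r^\star\nu},\qquad\nu=\tilde\nu-g^2\sigma(0),\qquad\eta\equiv\frac1{r^\star}=\frac{g^2\gamma^2}{4\pi}.\tag{4}
$$

We study the branch $\nu>0$, where $a<a_{\rm bg}$ and no dimer exists.

With $R_\kappa=(k^2+\kappa^2)^{-1}$, we have

$$
\xi=\chi-A^\dagger JAu_\kappa,\qquad Au_\kappa=(1+AR_\kappa A^\dagger J)^{-1}AR_\kappa\chi .\tag{5}
$$

The inverse is uniformly bounded by Eq. (2). The kernel of $R_\kappa-R_0$ is bounded by $\kappa/4\pi$, so $Au_\kappa=Au_0+O(\kappa)$. By the Cauchy–Schwarz inequality, the radial function $\chi-A^\dagger JAu_\kappa$ is integrable with weight $(1+r)^{5/4}$. Hence $\xi$ is Lipschitz in $k$ and

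$$
|\xi(k,\kappa)-\gamma|\le K\min(1,k^{5/4}+\kappa).\tag{6}
$$

It follows that, for all $\kappa\ge0$,

$$
\sigma(0)-\sigma(\kappa)=\kappa^2\int_k\frac{\xi(k,0)\xi(k,\kappa)}{k^2(k^2+\kappa^2)}=\frac{\gamma^2\kappa}{4\pi}+O(\kappa^2).\tag{7}
$$

## IV. Three-Body Scattering

### A. Eigenvalue problem for the detuning

We regard $H$ as a quadratic form on functions with $\|T^{1/2}\psi\|<\infty$. The operators $v_i=T^{-1/2}V_iT^{-1/2}$ obey $1+v_i\ge c$, and $T^{-1/2}WT^{-1/2}$ is compact. The products $v_iv_j$ with $i\ne j$ are also compact. Indeed, approximating $Ak^{-1}$ in norm by finite-rank operators with compactly supported form factors makes $A_iT^{-1}A_j^\dagger$ Hilbert–Schmidt.

For $z>1-c$, the invertible operator $\prod_i(z+v_i)$ therefore differs from $z^2(z+\sum_iv_i)$ by a compact operator. The essential spectrum of $T^{-1/2}HT^{-1/2}$ thus lies in $[c,\infty)$. Either this operator has a bounded inverse, or the background has a zero-energy state. We call these backgrounds regular and critical, respectively.

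For a regular background, completing the square gives

$$
\mathcal H[\psi,\phi]=H[\psi+gH^{-1}X\phi]+(\mathcal L+\nu)[\phi],\qquad
\mathcal L=\kappa^2+g^2\big(\sigma(0)-X^\dagger H^{-1}X\big).\tag{8}
$$

The number of trimers is the number in the background plus the number of eigenvalues of $\mathcal L$ below $-\nu$. If $-\nu_0\le-\nu_1\le\dots<0$ are the negative eigenvalues, the thresholds are

$$a_-^{(n)}=a_{\rm bg}-\frac1{r^\star\nu_n},\qquad a_-\equiv a_-^{(0)}.$$

An eigenvalue formulation of this type was used for the zero-range model in Ref. [7].

### B. Low-momentum structure

As in Sobolev's treatment of the Efimov effect [16], we isolate the scale-invariant Skornyakov–Ter-Martirosian (STM) operator

$$
(Y\phi)(\mathbf q)=\kappa\,\phi(\mathbf q)-8\pi\int_p\frac{\phi(\mathbf p)}{q^2+p^2+\mathbf q\cdot\mathbf p}.\tag{9}
$$

The Schur test with weight $p^{-3/2}$ shows that the three kernels

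$$\frac1{p(q^2+p^2)},\qquad\frac1{\sqrt{qp}\,(q^2+p^2)},\qquad\frac1{qp(q+p)}$$

define bounded operators on $L^2(\mathbb R^3)$. The first two give

$$
\|Y\kappa^{-1}\|=\|\kappa^{-1}Y\|\le K,\qquad|Y[\phi]|\le K\|\kappa^{1/2}\phi\|^2.\tag{10}
$$

To evaluate $X^\dagger H^{-1}X$, we start from

$$
\psi_\phi=\frac1{\sqrt3}\sum_i\psi_i,\qquad\psi_i=\frac{\xi(k_i,\kappa_i)\phi(\mathbf q_i)}{T}.\tag{11}
$$

Each term solves $(T+V_i)\psi_i=\chi(k_i)\phi(\mathbf q_i)$, and $\|\psi_i\|\le K\|\kappa^{-1/2}\phi\|$. Moreover,

$$
\|A_j\psi_i\|\le K\|\kappa\phi\|\quad(j\neq i),\qquad\||W|^{1/2}\psi_i\|\le K\|\kappa\phi\|.\tag{12}
$$

The first bound follows from $T=q_i^2+q_j^2+\mathbf q_i\cdot\mathbf q_j$ and the first Schur kernel. For the second, the part of $\phi$ with $\kappa>1$ is controlled by the bound on $\|\psi_i\|$. Since $\|ku_\kappa\|\le K$, the part with $\kappa<1$ contributes at most $K\int_{\kappa<1}|\phi|\le K\|\kappa\phi\|$ to the local $L^2$ norm.

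The residual is $\zeta=H\psi_\phi-X\phi=3^{-1/2}\sum_i(\sum_{j\ne i}V_j+W)\psi_i$. By Eq. (12), $\|T^{-1/2}\zeta\|\le K\|\kappa\phi\|$. We have the exact identity

$$
H^{-1}[X\phi]=Q[\phi]+H^{-1}[\zeta],\qquad Q[\phi]=2\operatorname{Re}\langle X\phi|\psi_\phi\rangle-H[\psi_\phi].\tag{13}
$$

Written out,

$$Q[\phi]=\frac13\operatorname{Re}\sum_{l,i}\Big\langle\psi_l\Big|T+V_i-\sum_{j\ne i}V_j-W\Big|\psi_i\Big\rangle.$$

For $l=i$, the operator $T+V_i$ yields $\sigma[\phi]$. For $l\ne i$, the terms $V_i-V_l$ cancel between $(l,i)$ and $(i,l)$. All other potential terms are bounded by Eq. (12). Hence

$$Q[\phi]=\sigma[\phi]+2\operatorname{Re}\langle\psi_1|T|\psi_2\rangle+O(\|\kappa\phi\|^2).$$

The exchange term has the kernel

$$\frac{2\,\xi(|\mathbf p+\mathbf q/2|,\kappa_q)\,\xi(|\mathbf q+\mathbf p/2|,\kappa_p)}{q^2+p^2+\mathbf q\cdot\mathbf p}.$$

By Eq. (6), replacing both vertices by $\gamma$ changes it by at most $K/(q+p)$. This error is controlled by the third Schur kernel. Together with Eq. (7), we obtain

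$$
g^2\big(\sigma(0)\|\phi\|^2-Q[\phi]\big)=\eta\,Y[\phi]+O(\eta\|\kappa\phi\|^2).\tag{14}
$$

### C. Regular backgrounds

For a regular background, $H^{-1}[\zeta]=O(\|\kappa\phi\|^2)$. Therefore

$$
\mathcal L=\kappa^2+\eta\,(Y+\kappa B\kappa),\tag{15}
$$

where $B$ is bounded, self-adjoint and independent of $g$.

The operator $P=\kappa^2+Y$ is that of Petrov's zero-range model [6,7]. Its exchange part is relatively compact, so its negative spectrum is discrete. We denote the eigenvalues by $-1/c_n$. They form the Efimov series, with $c_0\approx10.9$ [2,8]. (Reference [9] quotes $10.3$; no argument below depends on the value.)

With $r_0=\|B\|$, the operator $\mathcal L$ lies between $(1\mp\eta r_0)\kappa^2+\eta Y$. By scaling, these have eigenvalues $-\eta^2/[(1\mp\eta r_0)c_n]$. The min-max principle gives

$$
c_n(r^\star-r_0)\le a_{\rm bg}-a_-^{(n)}\le c_n(r^\star+r_0)\tag{16}
$$

for all $n$ and all $r^\star>r_0$. This proves the narrow-resonance law for every regular background.

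### D. Backgrounds close to a three-body threshold

Let $H_c\ge0$ be a critical background with pair interaction $V_c$ and scattering length $a_c<0$. We assume that its zero-energy state $\Psi$ is unique and that $(X^\dagger\Psi)(0)\neq0$. Both properties hold if $\chi(r)\ge0$, because $\Psi$ is then a positive ground state. We also assume $\sum_iV_{c,i}[\Psi]<0$, which is automatic for $W\ge0$.

We need some regularity of $\Psi$. Put $S=(V_2+V_3+W)\Psi$ and $h=A_1\Psi$, which is square integrable. From $\Psi=-(T+V_1)^{-1}S$,

$$
h(\mathbf q)=-(1+AR_\kappa A^\dagger J)^{-1}\int_k\frac{\alpha(\mathbf k)S}{k^2+\kappa^2},\qquad
(X^\dagger\Psi)(\mathbf q)=-\sqrt3\int_k\frac{\xi(k,\kappa)S}{k^2+\kappa^2}.\tag{17}
$$

The pair terms in $S$ are $\alpha(\mathbf k_j)^\dagger Jh(\mathbf q_j)$. Since $W\Psi$ has compact support, its Fourier transform is bounded and Lipschitz in $\mathbf q$, with values in $L^2\cap L^\infty(d^3k)$. Consequently,

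$$\|h(\mathbf q)\|\le K+K\int_p\frac{\|h(\mathbf p)\|}{q^2+p^2}.$$

The Cauchy–Schwarz inequality gives $\|h(\mathbf q)\|\le K(1+q^{-1/2})$. Inserting this once more shows that $h$ is bounded.

The second formula in Eq. (17) now shows that $X^\dagger\Psi$ is bounded. The denominator $(q^2+p^2+\mathbf q\cdot\mathbf p)^{-1}$ differs from $p^{-2}$ by at most $Kq/[p^2(q+p)]$. Hence $X^\dagger\Psi$ approaches its value at the origin with error $O(q|\ln q|)$. It is also square integrable.

Finally, $\Psi=-T^{-1}(\sum_iV_i+W)\Psi$ is normalizable, because $\int_q\|h\|^2/\kappa<\infty$ and $T^{-1}$ is locally square integrable in six dimensions. We set $\|\Psi\|=1$.

We now weaken the background by $\delta H=-\lambda\sum_iV_{c,i}+\delta W$. Here $\delta W$ has a fixed range, and

$$\varepsilon=\delta H[\Psi]>0,\qquad|\lambda|+\sup|\delta W|\le K\varepsilon.$$

To first order, $\varepsilon$ is the energy of the background trimer above threshold. For small $\varepsilon$, the Schur complement with respect to $\Psi$ shows that $H>0$ and

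$$
H^{-1}=\frac{|\Psi\rangle\langle\Psi|}{\varepsilon}+\mathcal R,\qquad\|T^{1/2}\mathcal RT^{1/2}\|\le K.\tag{18}
$$

The remainder $\mathcal R$ converges as $\varepsilon\to0$ whenever $\delta H/\varepsilon$ does. Unless stated otherwise, we take $\delta W=0$.

Define

$$
C=\|\kappa^{-1}X^\dagger\Psi\|^2,\qquad f=\frac{X^\dagger\Psi}{\sqrt C},\qquad r_c=\frac{4\pi C}{\gamma^2\varepsilon}.\tag{19}
$$

In Eq. (13) we need $\langle\Psi|\zeta\rangle=\langle\Psi|\delta H|\psi_\phi\rangle-\sqrt C\langle f|\phi\rangle$. The first term is $O(\varepsilon\|\kappa\phi\|)$. For the terms $V_i\psi_i$ this follows from $\|\kappa^{-1}h\|<\infty$, and for the others from Eq. (12). Since $|\langle f|\phi\rangle|\le\|\kappa\phi\|$, we find

$$
\mathcal L=L-\frac{r_c}{r^\star}|f\rangle\langle f|,\qquad L=\kappa^2+\eta\,(Y+\kappa B\kappa).\tag{20}
$$

Here $B$ is bounded uniformly in $\varepsilon$. It also converges weakly as $\varepsilon\to0$, because $\kappa B\kappa=(4\pi/\gamma^2)(\sigma(0)-X^\dagger\mathcal RX)-Y$.

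If $u$ is the zero-energy scattering solution of $V_c$, then

$$4\pi\,\partial_\lambda a_{\rm bg}=-V_c[u]=\|\nabla u\|^2-4\pi a_c>0.$$

Thus $\varepsilon$ is asymptotically proportional to $a_{\rm bg}-a_c$, and so is the critical resonance strength $\bar a/r_c$.

## V. Efimov Spectrum at Negative Background Scattering Length

Below the spectrum of $L$, the operator (20) has at most one eigenvalue $-\nu_0$. It is determined by

$$
F(\nu_0)=\frac{r^\star}{r_c},\qquad F(\nu)=\langle f|(L+\nu)^{-1}|f\rangle.\tag{21}
$$

We compare $F$ with $G(\nu)=\langle f|D|f\rangle$, where $D=(\kappa^2+\nu)^{-1}$. The function $G$ decreases from $1$ to $0$. By dominated convergence,

$$
G=1-\rho\sqrt\nu+o(\sqrt\nu)\quad(\nu\to0),\qquad G\simeq\frac1{\ell^2\nu}\quad(\nu\to\infty).\tag{22}
$$

The two lengths are $\ell=1/\|f\|$ and $\rho=Nf(0)^2$, with $N=2/(3\sqrt3\pi)$. The sign $\simeq$ means that the ratio tends to one.

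### A. The plateau

Since $H>0$, the Cauchy–Schwarz inequality gives $H^{-1}\ge|\Psi\rangle\langle\Psi|/\varepsilon$. Hence $\mathcal L\le\kappa^2+g^2\sigma(0)-(r_c/r^\star)|f\rangle\langle f|$. For $r^\star<r_c$ this implies

$$
0<a_{\rm bg}-a_-\le\Big[r^\star G^{-1}(r^\star/r_c)-4\pi\sigma(0)/\gamma^2\Big]^{-1},\tag{23}
$$

whenever the bracket is positive. The function $\nu G(\nu)$ is increasing. For fixed $\theta<1$ and small $\varepsilon$, the bracket is therefore at least a constant times $r_c$ throughout $0<r^\star\le\theta r_c$. On this entire interval, $a_-=a_c+O(\varepsilon)$.

From now on we let $\varepsilon\to0$ and $r^\star\to\infty$ with an arbitrary ratio $r^\star/r_c$. With $Y_B=Y+\kappa B\kappa$, the resolvent identity gives

$$
F=G-\eta\,Y_B[Df]+\eta^2(L+\nu)^{-1}[Y_BDf].\tag{24}
$$

For $\nu\ge M\eta^2$ with a large fixed $M$, Eq. (10) implies $L+\nu\ge(\kappa^2+\nu)/2$. Since $f$ is bounded and square integrable,

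$$\|\kappa Df\|^2\le G,\qquad\|\kappa^{1/2}Df\|^2\le K\ln(2+1/\nu)\,G,\qquad\|Df\|^2\le K(1+\nu^{-1/2})G.$$

The first two bounds control the second term of Eq. (24). The third term is at most $2\eta^2\|\kappa^{-1}Y_BDf\|^2\le K\eta G$. Thus

$$
F(\nu)=G(\nu)\big[1+O(\eta\ln r^\star)\big],\qquad\nu\ge M\eta^2.\tag{25}
$$

Consider the range

$$
t\equiv1-\frac{r^\star}{r_c}\gg\frac{\ln r^\star}{r^\star}.\tag{26}
$$

Here $F(M\eta^2)>1-t$, so Eq. (21) has a root to which Eq. (25) applies. By Eq. (22), the error in Eq. (25) changes this root only by a relative amount $o(1)$. We obtain

$$
a_{\rm bg}-a_-\simeq\frac1{r^\star\,G^{-1}(r^\star/r_c)}.\tag{27}
$$

For $t\to0$ this becomes the inverse-square law

$$
a_{\rm bg}-a_-\simeq\frac{\rho^2\,r_c}{(r_c-r^\star)^2}.\tag{28}
$$

The first threshold therefore leaves $a_c$ only when $r^\star$ is within a distance of order $\sqrt{r_c}$ of $r_c$.

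### B. The transition window

We now put $\nu=\eta^2x$ with fixed $x>1/c_0$, and evaluate the three terms of Eq. (24) up to $o(\eta)$. The first is $1-\rho\eta\sqrt x+o(\eta)$.

In the second term, $\kappa Df\to\kappa^{-1}f$ in norm, so $B[\kappa Df]$ tends to a constant. To evaluate $Y[Df]$, write $z=\ln\kappa$ and $U(z)=\kappa^2Df$. Angular integration gives

$$Y[Df]=\frac{2N}{\pi}\iint dz\,dz'\,U(z)\Lambda(z-z')U(z'),\qquad
\Lambda(z)=\delta(z)-\frac4{\sqrt3\pi}\ln\frac{2\cosh z+1}{2\cosh z-1}.$$

The kernel decays exponentially, and

$$\int\Lambda\,dz=1-\frac{4\pi}{3\sqrt3}=-\frac\pi2w,\qquad w=\frac8{3\sqrt3}-\frac2\pi\approx0.903.$$

Up to an error that vanishes in $L^1\cap L^2(dz)$, the function $U$ is the sum of three pieces. One is the constant $f(0)$ on $\ln\sqrt\nu<z<0$. The other two are edge profiles of fixed shape in $L^1\cap L^2$, centered at the two ends of this interval. The edges contribute constants, so

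$$Y[Df]=-\rho w\ln(1/\sqrt\nu)+\text{const}+o(1).$$

In the third term we rescale momenta by $\eta$. Then $L$ becomes $\eta^2(P+\eta\kappa B'\kappa)$ with $\|B'\|=\|B\|$, and $\kappa(P+\eta\kappa B'\kappa+x)^{-1}\kappa$ converges in norm. Put $d=(\kappa^2+x)^{-1}$ and $f_\eta(q)=f(\eta q)/f(0)$. Then $df_\eta\to d$ in $L^2$ and $\eta\|\kappa df_\eta\|=O(\sqrt\eta)$. Hence

$$\kappa^{-1}(Y+\eta\kappa B'\kappa)df_\eta\to\kappa^{-1}Yd,$$

and the third term equals $\eta f(0)^2(P+x)^{-1}[Yd]+o(\eta)$.

Absorbing the constants into a length $b$, we arrive at

$$
F(\eta^2x)=1+\rho\eta\big[w\ln(r^\star/b)+\Phi(x)\big]+o(\eta),\tag{29}
$$

with the parameter-free function

$$
\Phi(x)=-\sqrt x-\frac w2\ln x+\frac1N\langle Yd|(P+x)^{-1}|Yd\rangle.\tag{30}
$$

The same estimates show that the rescaled vector $(L+\nu)^{-1}f$ converges in norm, after normalization, to $\varphi_x=d-(P+x)^{-1}Yd$. Taking the limit in the resolvent identity gives $\Phi'=-\|\varphi_x\|^2/N<0$.

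For $x\to\infty$ the last term of Eq. (30) is $O(x^{-1/2})$, so $\Phi\to-\infty$. At $x=1/c_0$, the ground state $\phi_0$ of $P$ obeys $\langle\phi_0|Yd\rangle=-\int_q\phi_0$. This is nonzero, since the negative exchange kernel makes $\phi_0$ positive. Hence $\Phi\to+\infty$ there, and $\Phi$ takes every real value exactly once on $x>1/c_0$.

All microscopic parameters now combine into the single variable

$$
\tau=\frac{r^\star}{\rho}\Big(\frac{r^\star}{r_c}-1\Big)-w\ln\frac{r^\star}b,\tag{31}
$$

in terms of which $r^\star/r_c-F=\rho\eta[\tau-\Phi(x)+o(1)]$. Suppose $\tau$ has a limit, and choose $x$ with $\Phi(x)\neq\tau$. The rank-one resolvent formula then shows that the rescaled resolvent of $\mathcal L$ converges in norm to

$$
(P_\tau+x)^{-1}=(P+x)^{-1}+\frac{|\varphi_x\rangle\langle\varphi_x|}{N[\tau-\Phi(x)]}.\tag{32}
$$

The right-hand side is injective, because $\kappa\varphi_x\notin L^2$ and so $\varphi_x$ is outside the domain of $P$. It therefore defines a self-adjoint operator $P_\tau$, with $P_{\pm\infty}=P$. Equation (32) has the form of Krein's formula [17] for a point interaction between the molecule and the third atom.

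Let $-1/c_n(\tau)$ be the negative eigenvalues of $P_\tau$. Norm convergence of the resolvents implies local convergence of the eigenvalues, with multiplicity. Only the root of Eq. (21) can escape to infinity. By Eq. (29) and monotonicity, it does so exactly when $\tau\to-\infty$. For finite $\tau$ we conclude that, for every $n$,

$$
r^\star=r_c+\rho\Big[w\ln\frac{r_c}b+\tau\Big]\quad\Longrightarrow\quad\frac{a_-^{(n)}}{r^\star}\to-c_n(\tau),\qquad\Phi\big(1/c_0(\tau)\big)=\tau.\tag{33}
$$

The window has the fixed width $\rho$ in $r^\star$, while its position diverges. Within it, the first threshold determines all the others through a relation that is independent of $V$, $W$ and $\chi$.

For $\tau\to+\infty$, the ratios $a_-^{(n)}/r^\star$ tend to $-c_n$. For $\tau\to-\infty$, the same values are reached by $a_-^{(n+1)}/r^\star$. In particular, at a fixed ratio $r^\star/r_c$,

$$
\begin{cases}a_-\to a_c,\quad a_-^{(1)}\simeq-c_0r^\star,&r^\star<r_c,\\[2pt] a_-\simeq-c_0r^\star,&r^\star>r_c.\end{cases}\tag{34}
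$$

This is the jump. On the plateau, the ratio $a_-^{(1)}/a_-\simeq c_0r^\star/|a_c|$ grows without bound.

### C. Binding energy at resonance

In the range (26), the lowest trimer at $\nu=0$ obeys

$$
\kappa_*^2\simeq\varepsilon\Big(\frac{r_c}{r^\star}-1\Big).\tag{35}
$$

To prove this, put $\Omega=\varepsilon r_c$, which has a positive limit. Then $g^2C=\Omega\eta$, and the right-hand side of Eq. (35) is $\Omega\eta t$.

For the lower bound on $\kappa_*$, we use the trial state $(\Psi-g\psi_\phi,\phi)$ with $\phi=-g\sqrt C(\kappa^2+\eta t)^{-1}f$. Its norm tends to one, since $\|\phi\|^2=O(\sqrt{\eta/t})$ and $g^2\|\psi_\phi\|^2=O(\eta/t)$. By Eq. (14) and the bound on $\langle\Psi|\delta H|\psi_\phi\rangle$, its energy is at most

$$\varepsilon-\Omega\eta\,G(\eta t)+O(\eta^2\ln r^\star)=-\Omega\eta t\,[1+o(1)].$$

For the upper bound, fix $\delta>0$ and put $e=(1+2\delta)\Omega\eta t$. Let $\Theta$ be the indicator function of a hyperspherical ball so large that $(1+2\delta)\Theta[\Psi]\ge1+\delta$. Then $\mathcal H+e$ is bounded below by the Hamiltonian with $\delta W=e\Theta$ and detuning $\nu=e$.

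For that Hamiltonian, $\varepsilon$ is replaced by $\varepsilon+e\Theta[\Psi]$, so the ratio $r^\star/r_c$ is at least $1+\delta t$. On the other hand, Eq. (25) gives $F(e)\le1+O(\eta\ln r^\star)$. By Eq. (21) there is no bound state, so $\kappa_*^2\le e$. Since $\delta$ is arbitrary, Eq. (35) follows.

For small $t$, Eqs. (28) and (35) combine to

$$\kappa_*|a_-|\simeq\sqrt{\varepsilon t}\,\Big(|a_c|+\frac{\rho^2}{r_ct^2}\Big).$$

For $t$ bounded away from zero, the product is at least of order $\sqrt\varepsilon$. Its minimum over the range (26) therefore lies at $t^2\simeq3\rho^2/(r_c|a_c|)$, where

$$
a_-\simeq\frac43\,a_c,\qquad\kappa_*|a_-|\simeq\frac43|a_c|\sqrt\varepsilon\,\Big(\frac{3\rho^2}{r_c|a_c|}\Big)^{1/4}\propto(a_{\rm bg}-a_c)^{3/4}.\tag{36}
$$

The ratio $4/3$ and the exponent $3/4$ are independent of the interaction.

## VI. Comparison to Earlier Calculations

In the separable model of Ref. [9], $\sum_iV_i=-vXX^\dagger$ on symmetric states, so $\varepsilon=(v_c-v)C/\ell^2$. With $\gamma=1/(1-v\langle\chi|k^{-2}|\chi\rangle)$ and $4\pi a_{\rm bg}=-v\gamma$, one finds $4\pi(a_{\rm bg}-a_c)=\gamma\gamma_c(v_c-v)$. Equation (19) becomes

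$$
r_c=\frac{\gamma_c}{\gamma}\,\frac{\ell^2}{a_{\rm bg}-a_c}\simeq\frac{\ell^2}{a_{\rm bg}-a_c}.\tag{37}
$$

The constants are universal if the background itself is described by zero-range theory, as in Ref. [10]. This is appropriate for a narrow resonance on the wing of a broad one. The background three-body parameter selects a self-adjoint extension $\hat Y$ of $Y$. Its negative eigenvalues are isolated and equal the inverse thresholds of the background [2,18].

The zero-energy STM equation is then $\hat Y\beta=\beta/a(\kappa)$, with $a(\kappa)=a_{\rm bg}-\eta/(\kappa^2+\nu)$. Substituting $\beta=a(\kappa)(\kappa^2+\nu)\phi$ turns it into $(\mathcal L+\nu)\phi=0$, with

$$\mathcal L=\kappa^2+\eta\,\hat Y+\eta\,a_{\rm bg}\hat Y(1-a_{\rm bg}\hat Y)^{-1}\hat Y.$$

Separating the eigenfunction $\hat Yf=f/a_c$ and using Eq. (10) gives Eq. (20), with $r_c=\ell^2/(a_{\rm bg}-a_c)$. The regularity of $f$ follows by the same iteration as in Sec. IV D. Equations (27)–(34) thus hold in this case too, with thresholds counted from $a_{\rm bg}$.

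The required moments of $f$ were obtained in a different context by Z. Wang [19]. With $y=\kappa|a_c|$, $I_0=\int_0^\infty f^2dy$ and $I_2=\int_0^\infty y^2f^2dy$, they are

$$\frac{I_0}{I_2}\approx2.46696,\qquad\frac{f(0)^2}{I_2}=\frac{64}{3\pi s_0}\Big(\frac{4\pi}{3\sqrt3}-1\Big)\coth\pi s_0,$$

where $s_0\approx1.00624$. Since $\ell^2=a_c^2I_0/I_2$ and $\rho=\pi|a_c|f(0)^2/(2I_0)$, we obtain

$$
r_c=\frac{2.467\,a_c^2}{a_{\rm bg}-a_c},\qquad\rho=6.12\,|a_c|.\tag{38}
$$

As a rough estimate, we apply Eq. (38) to the case $a_{\rm bg}=-8\bar a$ of Ref. [9]. It gives $r_c\approx290\,\bar a$ and $\rho/r_c\approx0.2$, so the transition is still strongly rounded. The minimum reported there at $s_{\rm res}\approx0.01$ lies on the broad side of $\bar a/r_c\approx0.003$, as expected from Sec. V C. A quantitative test of the exponents requires $a_{\rm bg}$ much closer to $a_c$.

Equation (34) also shows the limits of an explanation by the effective range. The Feshbach contribution to the effective range is $-2r^\star(1-a_{\rm bg}/a)^2$ [9]. At $a=a_c$ and $r^\star=2r_c$, it vanishes as $a_{\rm bg}\to a_c$. The effective range at $a_c$ is then that of a broad resonance, yet the first trimer does not appear until $a\simeq-c_0r^\star$.

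## VII. Influence of a Three-Body Force

By Eq. (16), a three-body potential $W$ does not affect the leading narrow-resonance law as long as the background stays regular. Near a critical background the situation is very different.

An additional force $\delta W$ changes $\varepsilon$ by $\delta W[\Psi]$. If $\sup|\delta W|=o(\varepsilon)$, the limit of $\delta H/\varepsilon$ is unchanged, and so is $b$. Inside the window, Eq. (31) then gives

$$\delta\tau\simeq\frac{r_c}{\rho}\,\frac{\delta W[\Psi]}{\varepsilon}.$$

Both $\varepsilon$ and $1/r_c$ are of order $s_{\rm res}$ there. A three-body force of strength only $s_{\rm res}^2$ therefore changes $a_-$ by an amount of order $r^\star$. This force acts among open-channel atoms and is distinct from the atom-molecule contact term considered in Ref. [9].

## VIII. Conclusion

The extension of van der Waals universality at negative background scattering length is governed by the nearly bound trimer of the background. Coupling to the closed channel lowers its energy by at most $\varepsilon r_c/r^\star$ to leading order. For $r^\star<r_c$ this suffices to bind it at a scattering length close to $a_c$. For $r^\star>r_c$ it does not, and the first trimer belongs to the narrow-resonance series. As the background becomes critical, the boundary between the two regimes becomes sharp and is described by the universal operator $P_\tau$. On the plateau only $a_-$ keeps its van der Waals value, while $a_-^{(1)}$ and $\kappa_*$ depend strongly on the resonance strength.

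These results are established for the lossless Hamiltonian (1). They do not cover backgrounds that support dimers, direct forces between the molecule and the third atom, or three-body spin exchange. In alkali atoms, decay into deep dimers gives the background trimer a finite width. We expect this to round the transition, and its quantitative effect remains open.
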